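\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{ass}[theo]{General Assumption}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cCpol}{{\mathcal C}_{\rm pol}}
\newcommand{\Fl}{\F(\!(z)\!)}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

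\title{A Structure Theorem for the Weight Distribution of Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The growth rate of the weight distribution of a convolutional code is given by the spectral radius of its adjacency matrix. We determine this rate for every time-invariant code of a given length over a given finite field. Up to an arbitrarily small error, uniformly in the constraint length, it equals the best lower bound obtained by intersecting the code with a code whose generator matrix involves boundedly many powers of~$z$. The same formula holds for all cyclic codes and all quasi-cyclic codes of bounded index. It follows that the growth rate can be approximated in polynomial time, although the matrix has exponential size. It also follows that codes of rate $1/n$ have, in the limit, the growth rate of random codes if and only if their dual distance tends to infinity.
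\end{abstract}

\section{Introduction}

Most performance estimates for a convolutional code start from its weight distribution. For a code over $\F_q$ with overall constraint length~$\delta$, this distribution is encoded in the adjacency matrix $\Gamma(W)$ of the state diagram, which has $q^\delta$ rows. Gluesing-Luerssen~\cite{GL05} proved that this matrix is an invariant of the code, and that it determines a binary one-dimensional code up to monomial equivalence. Further equivalence results and a MacWilliams identity followed in \cite{GS07,GS09,Fo11}. These results do not say what the weight distribution of a given code with long memory looks like, or which features of the code are responsible for it. As is pointed out in \cite[Sec.~3]{GL05}, the matrix soon becomes too large to compute with. The classical results for large~$\delta$ are based on averages over ensembles, see \cite{Vi71,Co74} for time-varying codes and \cite{Zi86,SF00} for time-invariant ones.

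In this paper we answer these questions, on the exponential scale, for each individual code. For $0<W\le1$ the sum of $W^{\wt(v)}$ over all codewords of degree less than~$N$ grows like $\rho(\Gamma(W))^N$, where $\rho$ is the spectral radius. In terms of the enumerator $\Omega(W,L)$ of atomic codewords studied in~\cite{GL05}, the number $1/\rho$ is the least positive solution~$L$ of $L+\Omega(W,L)=1$. Put $\varphi_W(\cC)=\log_q\rho(\Gamma(W))$. Passing to a subcode of codimension one lowers $\varphi_W$ by at most one. Hence every code~$\cM$ of the same length gives a lower bound
\begin{equation}\label{e-lower}
 \varphi_W(\cC)\ \ge\ \varphi_W(\cM\cap\cC)\ \ge\ \varphi_W(\cM)-\dim\cM/(\cM\cap\cC).
\end{equation}
The zero code and the full space give the two terms that one expects for a random code. Our main result, Theorem~\ref{T-conv}, says that \eqref{e-lower} is always tight up to~$\varepsilon$ for some~$\cM$ generated by a matrix in which at most~$K$ powers of~$z$ occur. The number~$K$ depends on $\varepsilon$, the field and the length, but not on the code or its constraint length. Thus, while the whole adjacency matrix may determine the code, its spectral radius essentially sees only how the code meets sparse codes. Theorem~\ref{T-group} gives the same formula for tail-biting codes of every length, and in fact for all codes on whose coordinates an abelian group acts freely with boundedly many orbits.

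Three consequences are drawn. The growth rate can be approximated to any fixed accuracy in time polynomial in~$\delta$. A code whose maximal minors satisfy no linear relation of small weight has almost the growth rate of a random code, and for rates $1/n$ and $(n-1)/n$ this condition is also necessary. Finally, the formula has an analogue that describes the performance of every convolutional code on the erasure channel. Our bound for~$K$ is enormous, so these results are of asymptotic interest only.

The closest earlier work concerns block codes. Threshold theorems for Boolean functions were brought into coding theory by Z\'emor~\cite{Ze94}. Kudekar et al.~\cite{KKM17} used them to show that doubly transitive codes achieve capacity on the erasure channel, and Kumar, Calderbank and Pfister~\cite{KCP16} extended this to cyclic codes of suitable lengths. An inequality of Samorodnitsky~\cite{Sa20}, extended to all fields in~\cite{AHO25}, turns erasure performance into an upper bound on the weight enumerator. In \cite{KKM17,KCP16}, symmetries that fix a coordinate ensure that no other coordinate has much influence on it. The shifts of a convolutional code fix no coordinate, large influences do occur, and the code need not resemble a random one. Our task is to show that large influences can always be accounted for by a sparse time-invariant code. For this we use Greene's formula~\cite{Gr76}, the random-cluster measure of Fortuin and Kasteleyn~\cite{FK72}, the influence inequality of Graham and Grimmett~\cite{GG11}, and an increment argument of the kind familiar from regularity lemmas.

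Sections~\ref{S-2} and~\ref{S-3} collect what is needed about enumerators and the random-cluster measure. The two structure theorems are proved in Sections~\ref{S-4} and~\ref{S-5}, and the consequences in Section~\ref{S-6}. Section~\ref{S-7} lists open problems, and one technical lemma is proved in the appendix.

It remains to fix the basic notions, for which we follow~\cite{GL05}. Let $\F=\F_q$.

\begin{defi}\label{D-CC}
A \emph{convolutional code} of length~$n$ is a subspace $\cC\subseteq\Fl^n$ spanned by polynomial vectors. The zero space and the full space are allowed. The code is \emph{$K$-sparse} if it is the row space of a matrix $\sum_{j=1}^KG_jz^{a_j}$ with constant matrices~$G_j$ and arbitrary exponents $a_j\ge0$. This matrix need not be basic or of full rank.
\end{defi}

Put $\cCpol=\cC\cap\F[z]^n$ and $k=\dim\cC$. The module $\cCpol$ is generated by the rows of a \emph{minimal} matrix $G\in\F[z]^{k\times n}$. This means that $G$ has a polynomial right inverse and that its row degrees $\nu_1,\dots,\nu_k$ add up to the largest degree~$\delta$ of its $k$-minors. We call $\cC$ an $(n,k,\delta)$ code. The weight of a vector is its number of nonzero coefficients in~$\F$, and $\dist(\cC)$ is the least weight of a nonzero word of $\cCpol$. The dual $\cC^\perp$ refers to the standard bilinear form on $\Fl^n$.

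\section{The adjacency matrix and the tail-biting codes}\label{S-2}

We first write the weight enumerator of a block code as an average over sets of coordinates. It costs nothing to carry along an extra parameter~$b$, which will later give access to the erasure channel.

\begin{ass}
The field size~$q$, the length~$n$ and a real number $b>1$ are fixed. All constants may depend on them.
\end{ass}

Let $E$ be a finite set and $X\subseteq\F^E$ a subspace. For $S\subseteq E$ we identify $\F^S$ with the vectors supported in~$S$. We write $X_S=X\cap\F^S$, and $X|_S$ for the projection of~$X$ to $\F^S$.

\begin{defi}
For $p\in[0,1]$ let $\pi_p(S)=p^{|S|}(1-p)^{|E\setminus S|}$ and
\[
 Z_p(X)=\sum_{S\subseteq E}\pi_p(S)\,b^{\dim X_S},\qquad
 f_p(X)=\log_bZ_p(X),\qquad g_p(X)=f_p(X)-\dim X.
\]
We also put $\lambda_p=\log_b(1+(b-1)p)$ and $c_b=(b-1)/\ln b$.
\end{defi}

For $b=q$ we have $b^{\dim X_S}=|X_S|$, so $Z_W(X)=\sum_{x\in X}W^{\wt(x)}$ is the weight enumerator. This is a form of Greene's formula~\cite{Gr76}.

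We use the four functions theorem of Ahlswede and Daykin~\cite{AD78}: if nonnegative functions on the subsets of~$E$ satisfy $\alpha_1(S)\alpha_2(T)\le\alpha_3(S\cup T)\alpha_4(S\cap T)$ for all $S,T$, then $\sum\alpha_1\sum\alpha_2\le\sum\alpha_3\sum\alpha_4$.

\begin{lemma}\label{L-f}
Let $X,Y\subseteq\F^E$ be subspaces.
\begin{itemize}
\item[(a)] If $X\subseteq Y$, then $f_p(X)\le f_p(Y)$ and $g_p(X)\ge g_p(Y)$.
\item[(b)] $f_p$ is supermodular, that is, $f_p(X)+f_p(Y)\le f_p(X+Y)+f_p(X\cap Y)$, with equality if $X$ and~$Y$ have disjoint supports. The same holds for~$g_p$.
\item[(c)] $0\le\frac{d}{dp}f_p(X)\le c_b|E|$.
\item[(d)] $f_p(X)\le\lambda_p\dim X$, with equality for $X=\F^E$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) follows from $0\le\dim Y_S-\dim X_S\le\dim Y-\dim X$.

(b) We have $X_S+Y_T\subseteq(X+Y)_{S\cup T}$ and $X_S\cap Y_T=(X\cap Y)_{S\cap T}$. Take dimensions and apply the four functions theorem. For disjoint supports $Z_p(X+Y)$ factors. Subtracting the modular function $\dim$ changes nothing.

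(c) The derivative of $Z_p(X)$ is $\sum_{e\in E}\sum_S\pi_p(S)\big(b^{\dim X_{S\cup e}}-b^{\dim X_{S\setminus e}}\big)$, and each difference lies between $0$ and $(b-1)b^{\dim X_S}$.

(d) If $I$ is an information set of~$X$, then $\dim X_S\le|S\cap I|$, with equality for $X=\F^E$.
\end{proof}

Now let $\cC$ be an $(n,k,\delta)$ code with minimal matrix~$G$. A state of the encoder consists of the last~$\nu_i$ symbols of the $i$th input, for $i=1,\dots,k$. Each state and each input in $\F^k$ determine an edge to the next state, labelled by an output $v\in\F^n$. The entry of $\Gamma(W)$ at a pair of states is the sum of $W^{\wt(v)}$ over the edges from the first to the second. The zero loop is included, as in \cite[Lemma~5.2]{GL05}.

The \emph{tail-biting code} $\cC^{(N)}$ is the image of $\cCpol$ in $(\F[z]/(z^N-1))^n$. It is a block code on the coordinates $\Z_N\times\{1,\dots,n\}$. Its dimension is~$kN$ because $G$ is right invertible.

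\begin{prop}\label{P-tb}
\begin{itemize}
\item[(a)] The limit $\varphi_p(\cC)=\lim_Nf_p(\cC^{(N)})/N$ exists, and for $N>\delta$ we have $|f_p(\cC^{(N)})-N\varphi_p(\cC)|\le\delta$.
\item[(b)] For $b=q$ and $0<W\le1$ we have $Z_W(\cC^{(N)})=\tr\Gamma(W)^N$ and $\varphi_W(\cC)=\log_q\rho(\Gamma(W))$.
\item[(c)] If finitely many polynomial vectors span~$\cC$, then the cyclic shifts of their residues span a subcode of $\cC^{(N)}$ whose codimension is bounded independently of~$N$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Let $\cC_{<N}$ consist of the words in $\cCpol$ of degree less than~$N$, and put $a_N=f_p(\cC_{<N})$. By Lemma~\ref{L-f} this sequence is superadditive and $O(N)$, so $a_N/N$ has a limit~$\varphi$. For $N>\delta$, minimality of~$G$ gives $\dim\cC_{<N}=kN-\delta$. Thus $t$ consecutive copies of $\cC_{<N}$ have codimension $(t-1)\delta$ in $\cC_{<tN}$, and $ta_N\le a_{tN}\le t(a_N+\delta)$. Hence $N\varphi\in[a_N,a_N+\delta]$. Since $\cC_{<N}$ embeds in $\cC^{(N)}$ with codimension~$\delta$, the number $f_p(\cC^{(N)})$ lies in the same interval.

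(b) Closed paths of length~$N$ correspond bijectively to inputs of period~$N$, and so to the words of $\cC^{(N)}$; see also~\cite{Fo11}. The state diagram is strongly connected and has a loop, so the Perron--Frobenius theorem gives the second assertion.

(c) The vectors generate a submodule of $\cCpol$ of full rank, hence of finite codimension over~$\F$.
\end{proof}

Parts (a), (c) and (d) of Lemma~\ref{L-f} pass to the limit and hold for~$\varphi_p$, with $n$ in place of~$|E|$. In particular \eqref{e-lower} holds for every~$b$.

\section{The random-cluster measure of a code}\label{S-3}

In this section $S$ is a random subset of~$E$, and $\one_e$ is the indicator of the event $e\in S$.

\begin{defi}
Let $0<\beta\le1/2$. A positive probability measure~$\mu$ on the subsets of~$E$ is \emph{$\beta$-regular} if $\mu(S)\mu(T)\le\mu(S\cup T)\mu(S\cap T)$ for all $S,T$, and the conditional probability of $e\in S$ given $S\setminus e$ always lies in $[\beta,1-\beta]$. The \emph{total covariance} of a function~$\psi$ of~$S$, or of an event with indicator~$\psi$, is $\sum_{e\in E}\Cov(\psi,\one_e)$.
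\end{defi}

We recall some standard facts, see \cite[Ch.~2]{Gr06}. Under such a measure, increasing functions have nonnegative covariance (the FKG inequality). The measure stays $\beta$-regular if we condition on the values of some~$\one_e$. By the four functions theorem the law of $S\cap J$ is $\beta$-regular for each $J\subseteq E$. Consequently $\mu(e\in S\mid S\cap J)$ is an increasing function of $S\cap J$.

The \emph{random-cluster measure} of a code $C\subseteq\F^E$ is
\[
 \mu_p(S)=\pi_p(S)\,b^{\dim C_S}/Z_p(C).
\]
The function $\dim C_S$ is supermodular in~$S$, and the conditional probability of $e\in S$ given $S\setminus e$ is either $p$ or $pb/(pb+1-p)$. So $\mu_p$ is $(p_*/b)$-regular for $p\in[p_*,1-p_*]$. Differentiation gives
\begin{equation}\label{e-russo}
 \sum_{e\in E}\Cov_{\mu_p}(\psi,\one_e)=p(1-p)\frac{d}{dp}\E_{\mu_p}\psi .
\end{equation}
In particular the mean of an increasing function is nondecreasing in~$p$.

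The next lemma is a version of Friedgut's junta theorem~\cite{Fr98} for these dependent measures. It is proved in the appendix.

\begin{lemma}\label{L-junta}
For all $\beta,\chi,\eta>0$ there is $\tau=\tau(\beta,\chi,\eta)>0$ with the following property. Let $\mu$ be $\beta$-regular, and let $\psi$ be increasing with values in $[0,1]$ and total covariance at most~$\chi$. Then the set $J_\psi=\{e\mid\Cov(\psi,\one_e)\ge\tau\}$ has at most $\chi/\tau$ elements, and
\[
 \E\Var(\psi\mid S\cap J_\psi)\le\eta .
\]
\end{lemma}

We call the elements of $J_\psi$ \emph{influential} for~$\psi$ at accuracy~$\eta$. If $\psi$ is an indicator, rounding its conditional mean shows that $\psi$ agrees with a function of $S\cap J_\psi$ with probability at least $1-2\eta$.

Below, $I(\,\cdot\,;\cdot\,)$ denotes mutual information with natural logarithms.

\begin{cor}\label{C-info}
Let $\mu$ be $\beta$-regular, and let each $\one_e$ have total covariance at most~$\chi$. Let $J_e$ be the set of coordinates influential for $\one_e$ at accuracy~$\eta$. Then for all $T\subseteq E$
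\[
 I(S\cap T;\,S\setminus T)\le\frac{2\eta}{\beta}|T|+\#\{e\in T\mid J_e\not\subseteq T\}.
\]
\end{cor}
\begin{proof}
Order $T$, and let $T_e$ be the set of predecessors of~$e$. By the chain rule the left side is $\sum_{e\in T}I(\one_e;S\setminus T\mid S\cap T_e)$. Every term is at most $\ln2<1$.

Suppose $J_e\subseteq T$. Put $J=T_e\cup(E\setminus T)$ and $\psi=\mu(e\in S\mid S\cap J)$. Then $\psi$ is increasing, and $\Cov(\psi,\one_{e'})=\Cov(\one_e,\one_{e'})$ for $e'\in J$. Apply Lemma~\ref{L-junta} to the law of $S\cap J$. The influential set is $J\cap J_e\subseteq T_e$, so $\psi'=\E(\psi\mid S\cap T_e)$ satisfies $\E(\psi-\psi')^2\le\eta$. The term belonging to~$e$ is the mean relative entropy of two Bernoulli laws with parameters $\psi$ and~$\psi'$. This relative entropy is at most $(\psi-\psi')^2/(\psi'(1-\psi'))$, and $\psi'(1-\psi')\ge\beta/2$.
\end{proof}

We will apply Lemma~\ref{L-junta} to the events $e\in S$ and to the increasing events
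\[
 \cA_v=\{S\mid v\in C+\F^S\},\qquad v\in\F^E .
\]
For a tail-biting code, the influential coordinates do not drift away as~$N$ grows.

\begin{lemma}\label{L-local}
Let $\cC$ be a convolutional code, $s\ge0$ an integer and $\beta,\tau>0$. There is~$s'$, independent of $N$ and~$p$, with the following property. Suppose that the measure $\mu_p$ of $C=\cC^{(N)}$ is $\beta$-regular. Let $\cA$ be an event $\cA_v$ or $\{e'\in S\}$, where $v$ or~$e'$ is located at times in $[-s,s]$. Then $\Cov(\one_\cA,\one_e)<\tau$ for every coordinate~$e$ at a time outside $[-s',s']$ modulo~$N$.
\end{lemma}
\begin{proof}
Complete $G$ to a unimodular matrix. The last $n-k$ columns of its inverse give parity checks that define $\cC^{(N)}$ for every~$N$. Each check involves at most~$\ell$ consecutive times, for some $\ell=\ell(\cC)$. Choose~$t$ with $2(1-\beta^{n\ell})^t<\tau$ and put $s'=s+t\ell$. We may assume $N>2s'+1$.

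On either side of $[-s,s]$ lie $t$ blocks of $\ell$ times. Except with probability less than~$\tau$, there is a block missed by~$S$ on each side. Reveal~$S$ on $[-s,s]$, and then block by block outwards until such a block has been found on each side. Let $J$ be the set of revealed coordinates. No check reaches across an entire block. So if a codeword vanishes on the two final blocks, its restriction to~$J$ is again a codeword.

This has two consequences. First, $\cA$ is decided by what has been revealed. Secondly, $\dim C_S=\dim C_{S\cap J}+\dim C_{S\setminus J}$, so the conditional law of $S\setminus J$ is the same as its law given $S\cap J=\emptyset$. By the FKG inequality, $e\in S$ then has conditional probability at most $\mu_p(e\in S)$. Summing over the outcomes gives $\mu_p(\cA\text{ and }e\in S)<\mu_p(\cA)\mu_p(e\in S)+\tau$.
\end{proof}

\section{The weight enumerator of a code with abelian symmetry}\label{S-4}

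Throughout this section $\G$ is a finite abelian group of order~$N$, acting by translation on $E=\G\times\{1,\dots,n\}$. When a set $Q\subseteq\G$ is used as a set of coordinates, it stands for $Q\times\{1,\dots,n\}$. The symbol $|Q|$ always counts group elements, so $\dim\F^Q=n|Q|$.

\begin{defi}
A \emph{$\G$-code} is a translation-invariant subspace of $\F^E$. For a subspace~$V$ let $\langle V\rangle$ be the sum of its translates. A $\G$-code is \emph{$K$-sparse} if it equals $\langle V\rangle$ for some $V\subseteq\F^Q$ with $|Q|\le K$.
\end{defi}

For $\G=\Z_N$ the $\G$-codes are the quasi-cyclic codes of index~$n$. They include all tail-biting codes and, for $n=1$, all cyclic codes.

\begin{theo}\label{T-group}
For every $\varepsilon>0$ there is $K=K(q,n,b,\varepsilon)$ such that for every finite abelian group~$\G$, every $\G$-code~$C$ and every $p\in[0,1]$,
\[
 0\ \le\ f_p(C)-\max_M\big\{f_p(M)-\dim M/(M\cap C)\big\}\ \le\ \varepsilon N,
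\]
where $M$ ranges over the $K$-sparse $\G$-codes.
\end{theo}

We need three elementary facts. For $D,T\subseteq\G$ we call $T^\circ=\{a\in T\mid a+D\subseteq T\}$ the $D$-interior of~$T$.

\begin{lemma}\label{L-group}
\begin{itemize}
\item[(a)] For every subspace $X\subseteq\F^E$ and every $Q\subseteq\G$,
\[
 \sum_{a\in\G}\dim X_{Q+a}\le|Q|\dim X\le\sum_{a\in\G}\dim X|_{Q+a}.
\]
\item[(b)] Let $0\in D\subseteq\G$ and $0<\eta<1$. Some iterated sumset $T=D+\dots+D$ satisfies $|T^\circ|\ge(1-\eta)|T|$, where the number of summands and $|T|$ are bounded in terms of $|D|$ and~$\eta$.
\item[(c)] If $M=\langle V\rangle$ with $V\subseteq\F^Q$ and $Q-Q\subseteq D$, then $M|_T\subseteq M_T+\F^{T\setminus T^\circ}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $I$ is an information set of~$X$, then $\dim X_J\le|I\cap J|\le\dim X|_J$ for all $J\subseteq E$. Sum over the translates of~$Q$.

(b) The $t$-fold sumset $tD$ has at most $(t+1)^{|D|}$ elements. Hence $|tD|\ge(1-\eta)|(t+1)D|$ for some bounded~$t$. Take $T=(t+1)D$, whose interior contains~$tD$.

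(c) A translate of~$Q$ that meets $T^\circ$ lies in~$T$. Thus each translate of~$V$ either lies in $M_T$ or projects into $\F^{T\setminus T^\circ}$.
\end{proof}

The following proposition is the main step. Suppose that a sparse subcode~$M$ does not account for the enumerator of~$C$. We then find a substantially larger sparse code~$M'$ whose addition to~$C$ raises~$f$ by almost the full gain in dimension.

\begin{prop}\label{P-key}
For all $\varepsilon,\theta,\gamma,p_*>0$ and~$K$ there is~$K'$, independent of~$\G$, with the following property. Let $M\subseteq C$ be $\G$-codes, with $M$ being $K$-sparse. Let $[p,p+\gamma]\subseteq[p_*,1-p_*]$ and assume
\[
 f_p(C)-f_p(M)>\varepsilon N .
\]
Then there are $p'\in[p,p+\gamma]$ and a $K'$-sparse $\G$-code $M'\supseteq M$ such that
\[
 \dim M'\ge\dim M+\tfrac12\varepsilon N\qquad\text{and}\qquad g_{p'}(C+M')\ge g_{p'}(C)-\theta N .
\]
\end{prop}
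\begin{proof}
Write $M=\langle V_M\rangle$ with $V_M\subseteq\F^{Q_M}$ and $|Q_M|\le K$. Put $\beta=p_*/b$ and $c_1=4+2/\ln b$. Fix $\eta\in(0,1)$ with
\begin{equation}\label{e-eta}
 \eta n\,(1+c_1n/\theta)\le\varepsilon/2 .
\end{equation}
All random-cluster measures are those of~$C$. For $Q\subseteq\G$ put
\[
 L_Q(S)=\F^Q\cap(C+\F^S).
\]
This subspace increases with~$S$ and is determined by the events $\cA_v$ with $v\in\F^Q$.

\smallskip\noindent
1) \emph{Choice of a scale.}
Let $r=\lceil n/\eta\rceil$ and divide $[p,p+\gamma]$ into $r+1$ consecutive intervals of equal length, numbered $0,\dots,r$. Starting from $Q_0=\{0\}$, we define $p_j$, $D_j$ and $Q_{j+1}$ for $j=0,\dots,r$.

Given $Q_j$, consider the events $\cA_v$ with $v\in\F^{Q_j}$ and the $n$ events $(0,i)\in S$. Apply the mean value theorem to the sum of their probabilities. By \eqref{e-russo} and the FKG inequality, there is a point~$p_j$ in the $j$th interval at which each of them has total covariance at most
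\[
 \chi_j=(q^{n|Q_j|}+n)(r+1)/\gamma .
\]
Take all coordinates that are influential under $\mu_{p_j}$ for one of these events at accuracy $\frac12\eta\beta q^{-n|Q_j|}$. Let $D_j$ consist of their $\G$-components together with $\{0\}\cup Q_j\cup(Q_M-Q_M)$. Let $Q_{j+1}$ be the set given by Lemma~\ref{L-group}(b) for $D_j$ and~$\eta$. By induction, the sizes of all these sets are bounded in terms of the parameters of the proposition.

The numbers $\kappa_j=\E_{\mu_{p_j}}\dim L_{Q_j}(S)/|Q_j|$ lie in $[0,n]$. Hence $\kappa_{j+1}\le\kappa_j+\eta$ for some $j<r$. Fix this~$j$ and put
\[
 p'=p_j,\quad\mu=\mu_{p'},\quad\kappa=\kappa_j,\quad Q=Q_j,\quad D=D_j,\quad T=Q_{j+1}.
\]
The $D$-interior of~$T$ satisfies $|T^\circ|\ge(1-\eta)|T|$. Since $p'\le p_{j+1}$, we have
\begin{equation}\label{e-stable}
 \E_\mu\dim L_T(S)\le(\kappa+\eta)|T| .
\end{equation}
The measure $\mu$ is translation invariant. So for $a\in T^\circ$ the coordinates influential for $\one_{(a,i)}$ lie in~$T$, and Corollary~\ref{C-info} gives
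\begin{equation}\label{e-info}
 I(S\cap T;\,S\setminus T)\le2\eta n|T| .
\end{equation}

\noindent
2) \emph{The space $L_T(S)$ is almost determined by $S\cap T$.}
Let $S$ have law~$\mu$. Let $S'$ agree with~$S$ on~$T$, and draw $S'\setminus T$ afresh from its conditional law given $S\cap T$. Then $S'$ also has law~$\mu$. For $a\in T^\circ$ the two sets agree on $D+a$. By our choice of accuracy and a union bound over $v\in\F^{Q+a}$, we have $L_{Q+a}(S)=L_{Q+a}(S')$ with probability at least $1-2\eta$.

Put $X=L_T(S)\cap L_T(S')$. For $a\in T^\circ$ we have $Q+a\subseteq T$, and therefore $\E\dim X_{Q+a}\ge(\kappa-2\eta n)|Q|$. Lemma~\ref{L-group}(a) yields
\[
 \E\dim X\ge(\kappa-2\eta n)|T^\circ|\ge(\kappa-3\eta n)|T| .
\]
Together with \eqref{e-stable} this shows
\begin{equation}\label{e-close}
 \E\big(\dim L_T(S)-\dim X\big)\le4\eta n|T| .
\end{equation}

\noindent
3) \emph{A subspace that can be added to~$C$ at little cost.}
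For a subspace $U\subseteq\F^E$ and a set $J\subseteq E$ define
\[
 \Delta(U)=g_{p'}(C)-g_{p'}(C+U),\qquad d(U,J)=\dim U-\dim\big(U\cap(C+\F^J)\big).
\]
The dimension formula gives $\dim(C+U)_J-\dim C_J=\dim(C+U)-\dim C-d(U,J)$. Hence
\[
 \Delta(U)=-\log_b\sum_J\mu(J)\,b^{-d(U,J)} .
\]
By Jensen's inequality, every probability measure~$\nu$ on the subsets of~$E$ satisfies
\begin{equation}\label{e-gibbs}
 \Delta(U)\le\sum_J\nu(J)\,d(U,J)+\sum_J\nu(J)\log_b\frac{\nu(J)}{\mu(J)} .
\end{equation}
We apply this to
\[
 U=\F^T\cap(C+\F^{S\setminus T}),
\]
which depends only on $S\setminus T$, and we take for~$\nu$ the law of~$S'$ given $S\setminus T$. Now average over $S\setminus T$.

Since $U\subseteq L_T(S)$ and $X\subseteq C+\F^{S'}$, we have $d(U,S')\le\dim L_T(S)-\dim X$. So the mean of the first sum in \eqref{e-gibbs} is bounded by \eqref{e-close}. The mean of the second sum is $I(S';S\setminus T)/\ln b$. The sets $S'$ and $S\setminus T$ are independent given $S\cap T$, so this mutual information is bounded by \eqref{e-info}. Altogether
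\begin{equation}\label{e-cost}
 \E\,\Delta(U)\le c_1\eta n|T| .
\end{equation}

\noindent
4) \emph{This subspace is large.}
The function $h(S)=\dim C_S-\dim M_S=\dim(C_S+M)-\dim M$ is increasing, and $Z_p(M)/Z_p(C)=\E_{\mu_p}b^{-h}$. Jensen's inequality and the hypothesis give $\E_{\mu_p}h\ge\varepsilon N$, and hence $\E_\mu h\ge\varepsilon N$. By Lemma~\ref{L-group}(a) and translation invariance,
\[
 \E\dim(C_S+M)|_T\ge\Big(\frac{\dim M}{N}+\varepsilon\Big)|T| .
\]
The space $U$ contains both $(C_S)|_T$ and $M_T$. By Lemma~\ref{L-group}(c) we get $(C_S+M)|_T\subseteq U+\F^{T\setminus T^\circ}$, and thus
\begin{equation}\label{e-large}
 \E\dim U\ge\Big(\frac{\dim M}{N}+\varepsilon-\eta n\Big)|T| .
\end{equation}

\noindent
5) \emph{Passage to an invariant subspace.}
We use the standard uncrossing argument for supermodular functions. The function $\Delta$ is nonnegative and translation invariant, with $\Delta(0)=0$. It is submodular by Lemma~\ref{L-f}(a),(b), because $(C+V_1)\cap(C+V_2)\supseteq C+(V_1\cap V_2)$. Therefore
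\[
 \sigma(V)=\dim V-\frac n\theta\Delta(V)
\]
is supermodular. Let $V$ maximize~$\sigma$ among all subspaces of~$\F^T$. By \eqref{e-eta}, \eqref{e-cost} and \eqref{e-large},
\[
 \dim V\ge\sigma(V)\ge\E\,\sigma(U)\ge\Big(\frac{\dim M}{N}+\frac\varepsilon2\Big)|T| .
\]
Lemma~\ref{L-group}(a) gives $\dim\langle V\rangle\ge N\dim V/|T|\ge\dim M+\varepsilon N/2$.

If $V'$ is a translate of~$V$ and $Y$ is any subspace, then maximality implies
\[
 \sigma(Y+V')-\sigma(Y)\ge\sigma(V')-\sigma(Y\cap V')\ge0 .
\]
Adding the translates one at a time, we obtain $\sigma(\langle V\rangle)\ge0$. Since $\dim\langle V\rangle\le nN$, it follows that $\Delta(\langle V\rangle)\le\theta N$. Finally, $M'=M+\langle V\rangle$ is $(K+|T|)$-sparse and satisfies $C+M'=C+\langle V\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-group}]
The left inequality follows from Lemma~\ref{L-f}(a), as in \eqref{e-lower}. It suffices to prove the right one with $7\varepsilon$ in place of~$\varepsilon$. Fix an integer $m>2n/\varepsilon$ and put
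\[
 p_*=\min\{1/4,\ \varepsilon/(c_bn)\},\qquad\gamma=p_*/m,\qquad\theta=\varepsilon/m .
\]
Let $u_0$ be the point of $[p_*,1-2p_*]$ nearest to~$p$, and let $M_0=0$. As long as
\begin{equation}\label{e-go}
 f_{u_j}(C+M_j)-f_{u_j}(M_j)>\varepsilon N,
\end{equation}
apply Proposition~\ref{P-key} to $M_j\subseteq C+M_j$ at the point~$u_j$, and call the results $u_{j+1}$ and $M_{j+1}$. The interval condition holds for all $j<m$. Each step raises the dimension by at least $\varepsilon N/2$, so \eqref{e-go} fails for some $j<m$. For this~$j$ the code $M=M_j$ is $K$-sparse with $K=K(q,n,b,\varepsilon)$.

As $g_u$ is nondecreasing in~$u$, the steps together give $g_{u_j}(C+M)\ge g_{u_0}(C)-\varepsilon N$. Moreover $|p-u_0|\le2p_*$ and $|p-u_j|\le3p_*$. With Lemma~\ref{L-f}(c) we obtain
\begin{align*}
 g_p(C)\le g_{u_j}(C+M)+3\varepsilon N
 &\le f_{u_j}(M)-\dim(C+M)+4\varepsilon N\\
 &\le f_p(M)-\dim(C+M)+7\varepsilon N .
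\end{align*}
Adding $\dim C$ gives the assertion.
\end{proof}

\section{The spectral radius of the adjacency matrix}\label{S-5}

We now come to the main result. Recall that $\varphi_W(\cC)=\log_q\rho(\Gamma(W))$ when $b=q$.

\begin{theo}\label{T-conv}
For every $\varepsilon>0$ there is $K=K(q,n,b,\varepsilon)$ such that for every convolutional code $\cC\subseteq\Fl^n$, of any dimension and any overall constraint length, and for every $p\in[0,1]$,
\[
 0\ \le\ \varphi_p(\cC)-\sup_\cM\big\{\varphi_p(\cM)-\dim\cM/(\cM\cap\cC)\big\}\ \le\ \varepsilon,
\]
where $\cM$ ranges over the $K$-sparse convolutional codes of length~$n$.
\end{theo}

This is not an immediate consequence of Theorem~\ref{T-group}, since a sparse quasi-cyclic code may involve exponents such as $N/2$ that have no limit. Lemma~\ref{L-local} rules these out.

\begin{proof}
The left inequality is \eqref{e-lower}. For the right one we first show that Proposition~\ref{P-key} holds, with the same~$K'$, for convolutional codes $\cM\subseteq\cC$. Here $f_p$, $g_p$ and~$N$ are to be replaced by $\varphi_p$, $\varphi_p-\dim$ and~$1$.

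Fix a sparse generating matrix of~$\cM$, and let $M_N\subseteq\cC^{(N)}$ be the $\Z_N$-code generated by the residues of its rows. By Proposition~\ref{P-tb}(a),(c) and Lemma~\ref{L-f}(a), the hypothesis $\varphi_p(\cC)-\varphi_p(\cM)>\varepsilon$ implies $f_p(\cC^{(N)})-f_p(M_N)>\varepsilon N$ for large~$N$. Carry out the proof of Proposition~\ref{P-key} for this pair. It produces a point $p'_N$, a set $T_N$ and a subspace $V_N\subseteq\F^{T_N}$.

The thresholds~$\tau$ used in step~1) depend only on the fixed parameters and the sizes $|Q_j|$, so they are bounded below. If $Q_j$ lies in an interval around~$0$ that is independent of~$N$, then so does $D_j$ by Lemma~\ref{L-local}, and so does $Q_{j+1}$ by Lemma~\ref{L-group}(b). By induction $T_N\subseteq[-s,s]$ with $s$ independent of~$N$. Along a subsequence, therefore, $V_N$ is the residue of one fixed space~$V$ of Laurent polynomial vectors, and $p'_N$ converges to some~$p'$.

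Let $\cM'$ be spanned by $\cM$ and $z^sV$. This code is $K'$-sparse. By Proposition~\ref{P-tb}(c), the inclusions
\[
 M_N+\langle V_N\rangle\subseteq\cM'^{(N)},\qquad
 \cC^{(N)}+\langle V_N\rangle\subseteq(\cC+\cM')^{(N)}
\]
have bounded codimension. Divide the two conclusions of Proposition~\ref{P-key} by~$N$ and pass to the limit, using Lemma~\ref{L-f}(a),(c). This gives the required version of the proposition.

The iteration in the proof of Theorem~\ref{T-group} used only that proposition and Lemma~\ref{L-f}(a),(c). It now applies word for word with the same replacements.
\end{proof}

For one-dimensional codes, the class considered in \cite[Sec.~5]{GL05}, the supremum can be evaluated.

\begin{cor}\label{C-one}
For every $\varepsilon>0$ there is $w_0$ such that the following holds for all $w\ge w_0$. Let $\cC$ be one-dimensional, and let $\cD\supseteq\cC$ be the code orthogonal to all polynomial words of weight at most~$w$ in $\cC^\perp$. Then for all $p\in[0,1]$
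\[
 0\le\varphi_p(\cC)-\max\{0,\ \varphi_p(\cD)-\dim\cD+1\}\le\varepsilon .
\]
\end{cor}
\begin{proof}
The left inequality follows from \eqref{e-lower}. Take $K$ from Theorem~\ref{T-conv}, put $w_0=nK^n$, and let $\cM$ be $K$-sparse. If $\cM\cap\cC=0$, its term in the supremum is at most~$0$. Otherwise $\cM\supseteq\cC$. Every minor of a sparse generating matrix of~$\cM$ has at most $K^n$ terms. By Cramer's rule $\cM^\perp$ is spanned by words of weight at most $w_0$. Hence $\cM\supseteq\cD$, and $\varphi_p(\cM)-\dim\cM\le\varphi_p(\cD)-\dim\cD$.
\end{proof}

\begin{exa}
Let $q=2$ and $G=(g_1,\,g_2,\,g_1+g_2)$, where $(g_1,g_2)$ runs through basic encoders whose free distance tends to infinity. A parity check $(h_1,h_2,h_3)$ for~$G$ gives the codeword $(h_2+h_3,\,h_1+h_3)$ of the code generated by $(g_1,g_2)$. So for fixed $w\ge3$, the code~$\cD$ is eventually defined by the single check $(1,1,1)$. Its adjacency matrix is the scalar $1+3W^2$. Therefore $\rho(\Gamma(W))\to\max\{1,(1+3W^2)/2\}$, however $g_1$ and~$g_2$ are chosen.
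\end{exa}

\section{Random-like codes and the computation of the growth rate}\label{S-6}

In this section $b=q$ unless stated otherwise. Let $0<k<n$ and $R=k/n$. Denote the $k$-minors of a generator matrix of~$\cC$ by $m_I$, where $I$ runs through the $k$-sets of columns. Let $d^*(\cC)$ be the least weight of a nonzero polynomial vector $(h_I)$ with $\sum_Ih_Im_I=0$. This is an invariant of the code. For $k=1$ it equals $\dist(\cC^\perp)$. For $k=n-1$ it equals $\dist(\cC)$, because the signed minors then form a parity check matrix.

\begin{theo}\label{T-random}
Let $\cC_1,\cC_2,\dots$ be codes of length~$n$ and dimension~$k$, with adjacency matrices $\Gamma_i$. If $d^*(\cC_i)\to\infty$, then uniformly for $0<W\le1$
\begin{equation}\label{e-random}
 \rho(\Gamma_i(W))\longrightarrow\max\big\{1,\ q^{k-n}(1+(q-1)W)^n\big\}.
\end{equation}
Conversely, \eqref{e-random} implies that $\dist(\cC_i)$ and $\dist(\cC_i^\perp)$ tend to infinity. In particular, for $k=1$ and for $k=n-1$ the condition $d^*(\cC_i)\to\infty$ is necessary and sufficient.
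\end{theo}
\begin{proof}
Let $\cM$ be $K$-sparse of dimension~$r$, and suppose that $\dim(\cM\cap\cC)>\max\{0,r+k-n\}$. Choose $r$ independent rows of a sparse generating matrix. If $r\le n-k$, extend them by unit vectors to $n-k$ independent rows; the span of these meets~$\cC$ nontrivially. If $r>n-k$, keep any $n-k$ of them; in this case $\cM+\cC$ is a proper subspace. Either way, these rows and the rows of~$G$ form a singular square matrix. Laplace expansion gives a nontrivial relation among the $m_I$ of weight at most $2^n(K+1)^n$.

Hence, for fixed~$K$ and large~$i$, every $K$-sparse $\cM$ of dimension~$r$ satisfies $\dim(\cM\cap\cC_i)\le\max\{0,r+k-n\}\le Rr$. By Lemma~\ref{L-f}(d) its term in Theorem~\ref{T-conv} is at most
\[
 r(\lambda_W-1+R)\le\max\{0,\ n(\lambda_W-1+R)\}.
\]
The zero code or the full space attains this bound, and \eqref{e-random} follows.

For the converse, define $W_0\in(0,1)$ by $\lambda_{W_0}=1-R$. Then \eqref{e-random} gives $\varphi_{W_0}(\cC_i)\to0$. If $\cC$ contains a word of weight~$w$, then for large~$N$ a greedy choice yields at least $N/w^2$ cyclic shifts of it with disjoint supports. Thus $\varphi_W(\cC)\ge w^{-2}\log_q(1+W^w)$, and so $\dist(\cC_i)\to\infty$.

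The dual of $\cC^{(N)}$ is the time reversal of $(\cC^\perp)^{(N)}$. The MacWilliams identity for block codes therefore gives
\[
 \varphi_W(\cC)=n(\lambda_W-1+R)+\varphi_{W^*}(\cC^\perp),\qquad W^*=\frac{1-W}{1+(q-1)W}.
\]
Hence $\varphi_{W_0^*}(\cC_i^\perp)\to0$, and the same argument applies to the duals.
\end{proof}

For instance, \eqref{e-random} holds for every sequence of $(2,1,\delta)$ codes whose free distance tends to infinity, however slowly.

Next we turn to the erasure channel. For $b=1$ define $f_p(X)=\sum_S\pi_p(S)\dim X_S$. This is the $q$-ary entropy of a uniformly chosen word of~$X$, given the output of the channel with erasure probability~$p$. Proposition~\ref{P-tb}(a) and Lemma~\ref{L-f}(a),(d) hold with the same proofs, where now $\lambda_p=p$.

\begin{cor}\label{C-erasure}
Theorems~\ref{T-group} and~\ref{T-conv} also hold for $b=1$. In particular, let $\cC_i$ be $(n,k,\delta_i)$ codes with $d^*(\cC_i)\to\infty$, and let $N_i/\delta_i\to\infty$. Then for every erasure probability $p<1-R$, the expected fraction of symbols of $\cC_i^{(N_i)}$ that cannot be recovered tends to zero.
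\end{cor}
\begin{proof}
Changing one element of~$S$ changes $\dim X_S$ by at most one. By Jensen's inequality and the Azuma--Hoeffding bound for exponential moments, the values of $f_p(X)$ for a given $b>1$ and for $b=1$ differ by at most $|E|\ln b$. Both theorems follow by choosing $b$ with $n\ln b$ small compared with~$\varepsilon$.

Put $X=\cC_i^{(N_i)}$. The first part of the proof of Theorem~\ref{T-random} now gives $f_{1-R}(X)=o(N_i)$. The derivative of $f_p(X)$ is the sum over $e\in E$ of the probability that the symbol at~$e$ is not determined by the other unerased symbols. This derivative is nondecreasing in~$p$, so it is at most $f_{1-R}(X)/(1-R-p)=o(N_i)$.
\end{proof}

Finally, the growth rate can be found without writing down the adjacency matrix.

\begin{theo}\label{T-algo}
Fix $q$, $n$ and $\varepsilon>0$. There is a deterministic polynomial-time algorithm which, given a rational $W\in(0,1]$ and a quasi-cyclic code of index~$n$ and length~$nN$, computes its weight enumerator at~$W$ up to a factor $q^{\varepsilon N}$. Likewise, given $W$ and a minimal matrix of an $(n,k,\delta)$ code, one can compute $\rho(\Gamma(W))$ up to a factor $q^\varepsilon$ in time polynomial in $\delta$ and the size of~$W$.
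\end{theo}
\begin{proof}
It suffices to obtain exponents $O(\varepsilon)$ in place of~$\varepsilon$. By Proposition~\ref{P-tb} with $N=\delta+1+\lceil\delta/\varepsilon\rceil$, the second assertion follows from the first.

Take $K$ from Theorem~\ref{T-group}. There are $O(N^K)$ pairs $Q\subseteq\Z_N$, $V\subseteq\F^Q$ with $1\le|Q|\le K$. For each $M=\langle V\rangle$, linear algebra gives $\dim M/(M\cap C)$. It remains to approximate $f_W(M)$. Construct~$T$ as in Lemma~\ref{L-group}(b), with $D=Q-Q$ and $\eta=\varepsilon/n$, where we may assume $\varepsilon<1$. We claim that
\begin{equation}\label{e-sandwich}
 \frac{f_W(M_T)}{|T|}\le\frac{f_W(M)}{N}\le\frac{f_W(M|_T)}{|T|}.
\end{equation}
By Lemmas~\ref{L-group}(c) and~\ref{L-f}(a) the outer terms differ by at most~$\varepsilon$. Since $|T|$ is bounded, they can be evaluated by listing codewords, and the theorem follows.

For the left inequality, note that $J\mapsto f_W(M_J)$ is supermodular on the subsets of~$E$. Order~$E$, and let $\alpha_e$ be the increase of this function when $e$ is added to the set of all its predecessors. Then $f_W(M_J)\le\sum_{e\in J}\alpha_e$, with equality for $J=E$. Now sum over the translates of~$T$.

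For the right inequality, recall that $f_W(X)$ is the maximum of $H(x)+\E\wt(x)\log_qW$ over all random vectors~$x$ in~$X$, where $H$ is the $q$-ary entropy. Take a maximizer for $X=M$ and apply Shearer's inequality $|T|\,H(x)\le\sum_aH(x|_{T+a})$, see~\cite{CGFS86}.
\end{proof}

\section{Open Problems}\label{S-7}

The nested iterations in Section~\ref{S-4} give a very poor bound for~$K$. Its true dependence on $n$ and~$\varepsilon$ is unknown to us, and so is whether the running time in Theorem~\ref{T-algo} can have an exponent independent of~$\varepsilon$. Secondly, our theorems determine values of the weight enumerator. This fixes the concave envelope of the logarithms of its coefficients, up to relative weight $1-1/q$. Where the envelope is linear, the coefficients may be smaller, and in particular we obtain no information on the free distance. Thirdly, terminated codes whose length is comparable to~$\delta$ are not invariant under the shift and are not covered. Finally, one may ask for an analogue of Corollary~\ref{C-erasure} on other symmetric channels. The FKG inequality, on which Lemma~\ref{L-junta} depends, is not available there.

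\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theo}{0}
\setcounter{equation}{0}

We deduce Lemma~\ref{L-junta} from the following theorem. It extends to dependent measures the influence inequalities that go back to Kahn, Kalai and Linial~\cite{KKL88}.

\begin{theo}[{Graham and Grimmett~\cite[Sec.~5]{GG11}}]\label{T-GG}
There is an absolute constant $c_0>0$ with the following property. Let $\mu$ be a positive probability measure on the subsets of a finite set, with $\mu(S)\mu(T)\le\mu(S\cup T)\mu(S\cap T)$ for all $S,T$. Let $\cA$ be an increasing event with $0<\mu(\cA)<1$. Then
\[
 \sum_e\Cov(\one_\cA,\one_e)\ge c_0\,\xi\,\mu(\cA)(1-\mu(\cA))\ln\frac1{2m},
\]
where $\xi=\min_e\Var(\one_e)$ and $m=\max_e\big(\mu(\cA\mid e\in S)-\mu(\cA\mid e\notin S)\big)$.
\end{theo}

The idea of repeatedly revealing an influential variable is well known, see for instance~\cite{AA14}.

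\begin{proof}[Proof of Lemma~\ref{L-junta}]
The bound on $|J_\psi|$ holds because all the covariances are nonnegative.

\smallskip\noindent
1) Let $\psi=\one_\cA$. We reveal values $\one_e$ one at a time. At any stage, let $a$ be the conditional probability of~$\cA$, let $c_e\ge0$ be the conditional covariance of $\one_\cA$ and $\one_e$, and let $c=\sum_ec_e$. Then $a$ is a martingale. When a value is revealed, the new conditional means of $\one_\cA$ and $\one_e$ are both increasing in that value. By the law of total covariance, each $c_e$ is therefore a supermartingale.

Suppose that $a(1-a)>\eta/3$ and $c\le3\chi/\eta$. Apply Theorem~\ref{T-GG} to the conditional measure on the unrevealed coordinates. Here $\xi\ge\beta/2$ and $m=\max_ec_e/\Var(\one_e)$. So some unrevealed~$e$ satisfies
\[
 c_e\ge\tau_1:=\frac\beta4\exp\Big(-\frac{18\chi}{c_0\beta\eta^2}\Big),
\]
and we reveal such an~$e$. We stop as soon as one of the two suppositions fails, or after $t=\lceil3/(\eta\tau_1^2)\rceil$ steps.

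Each step changes~$a$ by an amount of conditional variance $c_e^2/\Var(\one_e)\ge\tau_1^2$. Hence the expected number of steps is at most $\tau_1^{-2}$, and $t$ steps are made with probability at most $\eta/3$. Since $c$ is a supermartingale, we stop with $c>3\chi/\eta$ with probability at most $\eta/3$. Thus the final value of $a(1-a)$ has mean at most~$\eta$.

Every possible stage is reached with probability at least $\beta^t$. By the supermartingale property, every~$e$ that can ever be revealed has $\Cov(\one_\cA,\one_e)\ge\beta^t\tau_1$. So with the threshold $\tau_0(\beta,\chi,\eta)=\beta^t\tau_1$, the whole procedure is a function of $S\cap J_\psi$. This proves the lemma for indicators.

\smallskip\noindent
2) For general~$\psi$ write $\psi=\int_0^1\one_{\cA_x}\,dx$ with the increasing events $\cA_x=\{\psi>x\}$. Put $\tau_2=\tau_0(\beta,3\chi/\eta,\eta/3)$, $\zeta=\eta\tau_2/6$ and $\tau=\zeta\tau_2/2$. Call $x\in[0,1]$ good if $\cA_x$ has total covariance at most $3\chi/\eta$ and $\mu(\cA_x\setminus\cA_{x+\zeta})\le\tau_2/2$. The integrals of these two quantities over~$x$ are at most $\chi$ and~$\zeta$. So the points that are not good have measure at most $2\eta/3$.

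Let $x$ be good and $\Cov(\one_{\cA_x},\one_e)\ge\tau_2$. Then $\Cov(\one_{\cA_y},\one_e)\ge\tau_2/2$ for all $y\in[x,x+\zeta]$, and integration gives $e\in J_\psi$. By part~1) we have $\E\Var(\one_{\cA_x}\mid S\cap J_\psi)\le\eta/3$ for good~$x$. Convexity of the variance now yields
\[
 \E\Var(\psi\mid S\cap J_\psi)\le\int_0^1\E\Var(\one_{\cA_x}\mid S\cap J_\psi)\,dx\le\eta .\qedhere
\]
\end{proof}

\end{document}
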